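\documentclass[12pt]{article}

\title{The Tychonoff Theorem for Countable Second-Countable Spaces is Incomparable with $\mathsf{SRT}^2_2$, $\mathsf{CAC}$, and $\mathsf{COH}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}[proposition]

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jump}{\varnothing'}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
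\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\SRT}{\ensuremath{\mathsf{SRT}^2_2}}
\newcommand{\CAC}{\ensuremath{\mathsf{CAC}}}
\newcommand{\ADS}{\ensuremath{\mathsf{ADS}}}
\newcommand{\COH}{\ensuremath{\mathsf{COH}}}
\newcommand{\Tych}{\ensuremath{\mathsf{Tych}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
  Dorais asked whether the Stable Ramsey Theorem for pairs implies that compactness of countable second-countable spaces is preserved by binary products.
  We show that it does not, even over $\omega$-models of \WKL\ and even for discrete subspaces of Cantor space.
  The chain-antichain principle does not imply the product theorem either.
  In the other direction, the product theorem does not imply the cohesive principle, even together with \WKL\ and \SRT.
  We conclude that the product theorem is incomparable over $\omega$-models with each of \WKL, \SRT, \CAC, \ADS, and \COH.
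  We also give an equivalent statement about sets of binary strings.
\end{abstract}

\section{Introduction}

Dorais~\cite{Dorais} brought countable second-countable spaces into reverse mathematics as a setting where general topology needs almost no coding.
His framework has since been applied to Noetherian spaces~\cite{FHMSV}, the Ginsburg--Sands Theorem~\cite{BDDSV}, and regular spaces~\cite{Genovesi}.
He left the strength of two statements open.
The first, that countable complete linear orders are compact, was shown by Shafer~\cite{Shafer} to be equivalent to \WKL.
The second is the Tychonoff Theorem for two factors.
\begin{description}
\item[\Tych] If two countable second-countable spaces are compact, then so is their product.
\end{description}
Dorais proved \Tych\ in \ACA.
He also built a counterexample from a $\Delta^0_2$-definable function that is $1$-generic over the model, and deduced that \WKL\ does not prove \Tych~\cite[Example~8.8]{Dorais}.
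The Stable Ramsey Theorem for pairs (\SRT) rules out such functions, and he asked whether it implies \Tych~\cite[Question~10.2]{Dorais}.

We answer this question in the negative.
We also compare \Tych\ with the chain-antichain principle (\CAC), the ascending-descending sequence principle (\ADS), and the cohesive principle (\COH).
Recall that Ramsey's Theorem for pairs is equivalent to $\SRT + \COH$, and that \CAC\ implies \ADS, which implies \COH\ (see~\cite{CJS,HS}).
Our main results are the following.
\begin{itemize}
\item Over \RCA, \Tych\ is equivalent to its restriction to certain pairs of subspaces of Cantor space.
  (Proposition~\ref{P:NormalForm}.)
\item There is an $\omega$-model of $\WKL + \SRT$ in which \Tych\ fails.
  (Example~\ref{E:SRT}.)
\item There is an $\omega$-model of \CAC\ in which \Tych\ fails.
  (Example~\ref{E:CAC}.)
\item There is an $\omega$-model of $\WKL + \SRT + \Tych$ in which \COH\ fails.
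  (Example~\ref{E:COH}.)
\end{itemize}
Both failures of \Tych\ are witnessed by computable spaces that are discrete subspaces of Cantor space.
We also show that no $\omega$-model of \Tych\ consists of low sets (Proposition~\ref{P:Tame}).

In method, the closest earlier work is the theorem of Monin and Patey~\cite{MP} that \SRT\ does not imply \COH\ over $\omega$-models.
Their proof combines the second-jump control of Cholak, Jockusch, and Slaman~\cite{CJS} with the combinatorics of Liu~\cite{Liu}.
Section~\ref{S:Systems} puts these ideas in an abstract form, which we use twice.
It lets us control the jump of a solution together with the places where the functions it computes are small.
The split pairs of Section~\ref{S:CAC} are adapted from Lerman, Solomon, and Towsner~\cite{LST}.

We refer to Simpson~\cite{Simpson} for the subsystems of second-order arithmetic and to Soare~\cite{Soare} for computability theory.
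Section~\ref{S:Cantor} takes place in \RCA.
The later sections concern $\omega$-models of \RCA, which we identify with Turing ideals.

\paragraph{Spaces.}
As in~\cite{Dorais}, a \emph{countable second-countable space} is a set $X \subseteq \N$ with a sequence $\seq{U_i}_{i \in I}$ of basic open sets covering $X$ and a function $k$ such that $x \in U_{k(x,i,j)} \subseteq U_i \cap U_j$ whenever $x \in U_i \cap U_j$.
The basic open sets of a product are the rectangles with basic open sides.
By a \emph{cover} we mean an enumeration of indices of basic open sets whose union is $X$.
The space is \emph{compact} if every cover has a finite subcover.

\paragraph{Strings.}
Strings are binary and concatenation is written as juxtaposition.
We write $i^n$ and $i^\infty$ for constant sequences, and $[\tau]$ for the set of infinite sequences extending $\tau$.

\paragraph{Computations.}
We write $\Phi_e$ for the $e$-th Turing functional.
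A finite set $\sigma$ used as an oracle answers queries only up to $\max\sigma$, so its computations persist when larger elements are added.
A function $f$ is \emph{DNR over} $X$ if $f(n) \neq \Phi^X_n(n)$ for all $n$.
A set is \emph{PA over} $\jump$ if it computes a total $\set{0,1}$-valued extension of each partial $\set{0,1}$-valued $\jump$-computable function.

\section{Subspaces of Cantor Space}\label{S:Cantor}

We first isolate a simple family of products which are never compact.

\begin{definition}[\RCA]
  Let $L$ be an infinite set of strings and let $i < 2$.
  The space $L_i$ has as points the sequences $\eta i^\infty$ for $\eta \in L$, each coded by the shortest $\eta \in L$ that produces it.
  Its basic open sets are the sets $[\tau] \cap L_i$, and $k(x,\tau,\tau')$ is a longest one of $\tau$ and $\tau'$.
\end{definition}

\begin{lemma}[\RCA]\label{L:Basic}
  Let $L$ be an infinite set of strings.
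  \begin{enumerate}[\upshape(a)]
  \item The product $L_0 \times L_1$ is not compact.
  \item The space $L_i$ fails to be compact if and only if there is a function $g$ such that, for every $n$, some point of $L_i$ lies outside all the sets $[\nu i^{g(|\nu|)}]$ with $\nu \in L$ and $|\nu| \leq n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The rectangles $[\tau_0] \times [\tau_1]$, where $\tau_0$ and $\tau_1$ are distinct strings of equal length, cover $L_0 \times L_1$.
  Any finitely many of them omit $\seq{\eta 0^\infty,\eta 1^\infty}$ when $\eta \in L$ is long enough.
  This proves~(a).

  The condition in~(b) says that the cover by the sets $[\nu i^{g(|\nu|)}]$, $\nu \in L$, has no finite subcover.
  Given any cover of $L_i$, we can search for values $g(s)$ so large that each of these sets lies within one of its members.
  If the given cover has no finite subcover, then neither does this refinement.
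\end{proof}

\noindent
We call a function $g$ as in~(b) a \emph{witness against} $L_i$.
Any pointwise larger function is again a witness.

These products account for the full strength of \Tych.

\begin{proposition}[\RCA]\label{P:NormalForm}
  \Tych\ holds if and only if, for every infinite set $L$ of strings, at least one of $L_0$ and $L_1$ is not compact.
\end{proposition}

\begin{proof}
  The forward direction is Lemma~\ref{L:Basic}(a).
  For the converse, let $\seq{R^0_r \times R^1_r}_{r=0}^\infty$ be a cover of a product $X_0 \times X_1$ with no finite subcover.
  We show that one of the factors is not compact.

  Enumerate $X_i$ as $\seq{x^i_s}_{s=0}^\infty$, allowing repetitions.
  Let $\ell(m)$ be least such that the first $\ell(m)$ rectangles cover all $\seq{x^0_s,x^1_t}$ with $s,t \leq m$.
  Put
  \[O^i_m = \bigcup_{s \leq m} \bigcap \set{R^i_r : r < \ell(m) \land x^i_s \in R^i_r}, \qquad C^i_s = \set{m : x^i_s \notin O^i_m}.\]
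  Then $C^i_s \subseteq [0,s)$, and the first $\ell(m)$ rectangles cover $O^0_m \times O^1_m$.
  Hence a point $\seq{x^0_s,x^1_t}$ outside the first $\ell(n)$ rectangles satisfies $[0,n] \subseteq C^0_s \cup C^1_t$.

  For a string $\zeta$, let $t_i(\zeta)$ be the least $s$ with $\zeta^{-1}(i) \subseteq C^i_s$.
  Call $\zeta$ \emph{admissible} if both $t_0(\zeta)$ and $t_1(\zeta)$ exist.
  In that case let $t(\zeta)$ be their maximum, and let $c(\zeta)$ be the least $i$ with $t_i(\zeta) = t(\zeta)$.
  There are admissible strings of every length, their prefixes are admissible, and $t(\zeta) \geq |\zeta|$.

  Given an admissible $\zeta$, put $e_0 = 0$ and, as long as $e_k < |\zeta|$, put
  \[e_{k+1} = t(\zeta\res(e_k+1)), \qquad c_k = c(\zeta\res(e_k+1)).\]
  The $e_k$ increase strictly, so the recursion stops at some $e_K \geq |\zeta|$.
  Let $\zeta^*$ be the string of length $e_K$ which has constant value $c_k$ on $[e_k,e_{k+1})$ for each $k < K$.
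  Let $L = \set{\zeta^* : \zeta \text{ is admissible}}$.

  For $k < K$ we have $\zeta^*\res e_{k+1} = (\zeta\res(e_k+1))^*$.
  Thus all the strings $\zeta^*\res e_k$ belong to $L$.
  The same identity shows that every $\nu \in L$ is of the form $\zeta^*$ with $|\zeta| \leq t(\zeta) = |\nu|$.
  So $L$ exists by $\Delta^0_1$ comprehension, and it is infinite.

  By hypothesis, there are $j < 2$ and an increasing witness $g$ against $L_{1-j}$.
  Using the base function of $X_j$, compute for each $s$ a basic open set $N_s$ with
  \[x^j_s \in N_s \subseteq \bigcap\set{O^j_m : m < s + g(s) \land x^j_s \in O^j_m}.\]
  These sets cover $X_j$.
  Given $n$, we find a point outside $N_0 \cup\cdots\cup N_n$.

  Choose $\zeta^* \in L$ such that $\zeta^*(1-j)^\infty$ extends no $\nu(1-j)^{g(|\nu|)}$ with $\nu \in L$ and $|\nu| \leq n$.
  Necessarily $|\zeta^*| > n$.
  Let $z = t_j(\zeta)$, let $s \leq n$, and take $k$ with $e_k \leq s < e_{k+1}$.
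  Considering $\nu = \zeta^*\res e_k$, we see that $\zeta^*$ takes the value $j$ somewhere in $[e_k,e_k+g(e_k))$.
  So there is an $l \geq k$ with $c_l = j$ and $e_l < s + g(s)$.
  Now $t_j(\zeta\res(e_l+1)) = e_{l+1} > s$, so some $m \leq e_l$ has $\zeta(m) = j$ and $m \notin C^j_s$.
  Then $N_s \subseteq O^j_m$, while $m \in C^j_z$ gives $x^j_z \notin O^j_m$.
  Hence $x^j_z \notin N_s$ for every $s \leq n$.
\end{proof}

\section{True Stages}

We now design sets $L$ for which both $L_0$ and $L_1$ are compact in suitable $\omega$-models.
As in~\cite{Dorais}, the points come from a computable approximation, but here we approximate a whole $\Pi^0_1(\jump)$ class.

Fix a one-to-one computable enumeration $\kappa$ of $\jump$.
A stage $s$ is \emph{true} if $\kappa(t) > \kappa(s)$ for all $t > s$; these are the nondeficiency stages of Dekker~\cite{Dekker}.
Let $\delta_s$ be the characteristic function of $\set{\kappa(0),\dots,\kappa(s)}$ restricted to length $\kappa(s)$.
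Then $\delta_s$ is a prefix of $\jump$ whenever $s$ is true, and each prefix of $\jump$ is a prefix of almost every $\delta_s$.

Fix also a $\jump$-computable sequence $a_0 < a_1 < \cdots$ of true stages such that
\begin{equation}\label{Eq:Blocks}
  \Phi_e(a_k) < a_{k+1} \quad\text{whenever } k = \seq{e,d} \text{ and } \Phi_e(a_k)\halts.
\end{equation}
For a function $f:\N\to\N$, let
\[J_f = \set{k : f(a_k) < a_{k+1}}.\]
This set is computable from $f \oplus \jump$, and $J_g \subseteq J_f$ when $f \leq g$ pointwise.

\begin{lemma}\label{L:Finite}
  If $J_f$ is finite, then $f$ computes $\jump$.
\end{lemma}

\begin{proof}
  We may assume that $f$ is nondecreasing.
  Iterating $f$ from a sufficiently late $a_k$ gives an $f$-computable $g$ with $g(k) \geq a_k$ for all $k$.
  Since $\kappa$ increases along the true stages, $\kappa(a_k) \geq k$.
  So $k \in \jump$ if and only if $k \in \set{\kappa(0),\dots,\kappa(g(k))}$.
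\end{proof}

\begin{proposition}\label{P:Instance}
  Let $\mathcal{R} \subseteq 2^\N$ be a nonempty $\Pi^0_1(\jump)$ class with no eventually constant member.
  There is an infinite computable set $L$ such that $L_0$ and $L_1$ are discrete, and such that both are compact in every $\omega$-model $\mathcal{M}$ with the following property: each $R \in \mathcal{R}$ takes both values on $J_f$, for each function $f \in \mathcal{M}$.
  In particular, \Tych\ fails in every such model.
\end{proposition}

\begin{proof}
  Let $\mathcal{K}$ be the class of all $P \in 2^\N$ which, for some $R \in \mathcal{R}$, have constant value $R(k)$ on $[a_k,a_{k+1})$ for every $k$.
  This is a nonempty $\Pi^0_1(\jump)$ class, so its complement is $\bigcup_{\tau \in V} [\tau]$ for a $\jump$-c.e.\ set $V$.
  Let $V_s$ be the set of strings produced by running the enumeration of $V$ for $s$ steps with oracle $\delta_s$, and let
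  \[L = \set{\eta : \text{no prefix of } \eta \text{ belongs to } V_{|\eta|}}.\]
  If $s$ is true then $V_s \subseteq V$, so $P\res s \in L$ for every $P \in \mathcal{K}$.
  In particular, $L$ is infinite.

  Each $\tau \in V$ belongs to almost every $V_s$, so $[\tau] \cap L_i$ is finite.
  The points of $L_i$ are eventually constant, so they lie outside $\mathcal{K}$.
  Hence they have finite neighborhoods, and $L_i$ is discrete.

  Let $g \in \mathcal{M}$ and put $f(s) = s + g(s)$.
  For each $P \in \mathcal{K}$ there is a $k \in J_f$ such that $P$ has value $i$ on $[a_k,a_{k+1})$.
  Then $P \in [\nu i^{g(|\nu|)}]$ for $\nu = P\res a_k \in L$.
  Therefore $2^\N$ is covered by finitely many sets $[\nu i^{g(|\nu|)}]$ with $\nu \in L$ and finitely many sets $[\tau]$ with $\tau \in V$.
  The latter contain only finitely many points of $L_i$, so $g$ is not a witness against $L_i$.
  The conclusion follows from Lemma~\ref{L:Basic}.
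\end{proof}

\section{Systems of Conditions}\label{S:Systems}

This section contains the forcing machinery for Sections~\ref{S:SRT} and~\ref{S:COH}.
For $b < 2$, let
\[S_b = \set{\seq{e,d} : \Phi_d^{\jump}(\seq{e,d})\halts = b}.\]
These are disjoint infinite $\jump$-c.e.\ sets.
Fix a set $W \geq_T \jump$.

\begin{definition}
  A set $E \subseteq \N$ is \emph{$W$-small} if there is a partial $\set{0,1}$-valued $W$-computable function $\beta$, defined at least on $E$, such that $k \notin S_{\beta(k)}$ for every $k \in E$.
  Otherwise, $E$ is \emph{$W$-large}.
\end{definition}

\noindent
Finite sets, subsets of small sets, and finite unions of small $W$-c.e.\ sets are small.
When $E$ is $W$-computable, $\beta$ may be taken to be total.

Moreover, $\N$ is $W$-small exactly when $W$ is PA over $\jump$.
In one direction, extend the partial function with value $1-b$ on $S_b$.
In the other, let $\psi$ be a partial $\set{0,1}$-valued $\jump$-computable function and compute an index $d(n)$ for the function with constant value $\psi(n)$.
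Then $n \mapsto 1-\beta(\seq{0,d(n)})$ extends $\psi$.

\begin{definition}
  A \emph{$W$-frame} consists of the following.
  \begin{itemize}
  \item A nonempty $\Pi^0_1(W)$ class $\Omega \subseteq 2^\N$.
  \item A $W$-computable preorder $(\PP,\leq)$ in which each element has a \emph{side}, $0$ or $1$, and comparable elements have the same side.
  \item Relatively clopen sets $\Omega_p \subseteq \Omega$ for $p \in \PP$, with codes $W$-computable from $p$, such that $\Omega_q \subseteq \Omega_p$ when $q \leq p$.
  \end{itemize}
  An \emph{event} is a downward closed $W$-c.e.\ subset of $\PP$.
  A finite set $T \subseteq \Omega_p$ \emph{blocks} the event $D$ at $p$ if no $q \leq p$ in $D$ has $T \subseteq \Omega_q$.

  A \emph{condition} is a pair $(p,\Gamma)$, where $p \in \PP$ and $\Gamma$ is a finite set of events, said to be \emph{forbidden}.
  Its side is that of $p$.
  Its \emph{extensions} are the conditions $(q,\Gamma')$ with $q \leq p$ and $\Gamma' \supseteq \Gamma$.
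  A \emph{support} for $(p,\Gamma)$ is a nonempty finite set $T \subseteq \Omega_p$ which blocks every $D \in \Gamma$ at $p$.
\end{definition}

\noindent
We will use four immediate consequences of the definition.
\begin{itemize}
\item If $(p,\Gamma)$ has a support, then $p$ belongs to no event in $\Gamma$.
\item If $T$ supports $(p,\Gamma)$, $q \leq p$, and $T \subseteq \Omega_q$, then $T$ supports $(q,\Gamma)$.
\item If $T$ supports $(p,\Gamma)$ and $T'$ supports $(p,\Gamma')$, then $T \cup T'$ supports $(p,\Gamma\cup\Gamma')$.
\item The tuples in $\Omega^m$ whose entries form a support for $(p,\Gamma)$ make up a $\Pi^0_1(W)$ class, uniformly in $p$ and indices for the events.
\end{itemize}

\begin{definition}
  A \emph{system} is a finite list of conditions $c_1,\dots,c_r$ with supports $T_1,\dots,T_r$ such that, for every coloring $\chi:\Omega\to\set{0,1}$, there is a $j$ for which $\chi$ is constant on $T_j$ with value the side of $c_j$.
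  A \emph{refinement} of this system is a system in which each condition is assigned a \emph{parent} $c_j$ which it extends.
\end{definition}

\noindent
For example, two conditions of opposite sides with a common singleton support form a system.

\begin{lemma}\label{L:Decide}
  Given an event $D$, every system has a refinement in which each condition $(p,\Gamma)$ satisfies $p \in D$ or $D \in \Gamma$.
\end{lemma}

\begin{proof}
  Keep the same supports.
  If $T_j$ blocks $D$ at $p_j$, add $D$ to $\Gamma_j$.
  Otherwise, replace $p_j$ by some $q \leq p_j$ in $D$ with $T_j \subseteq \Omega_q$.
\end{proof}

The next lemma plays the part of the incompatible valuations of~\cite{Liu,MP}.

\begin{lemma}\label{L:Split}
  Let $c_j = (p_j,\Gamma_j)$, $1 \leq j \leq r$, be the conditions of a system, some of which are declared \emph{active}.
  For each active $c_j$, let $E_j$ be a $W$-large set.
  Let $D_{k,b}$, for $k \in \N$ and $b < 2$, be uniformly $W$-c.e.\ events.
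  There is a refinement in which each child $(q,\Gamma)$ of an active $c_j$ satisfies one of the following for some $k \in E_j$.
  \begin{enumerate}[\upshape(i)]
  \item For some $b < 2$, we have $k \in S_b$ and $q \in D_{k,b}$.
  \item We have $q = p_j$ and $D_{k,0}, D_{k,1} \in \Gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  List $T_1 \cup\cdots\cup T_r$ without repetition as an $m$-tuple, and let $I_j$ be the set of positions occupied by $T_j$.
  For any $\bar{P} \in \Omega^m$, write $\bar{P}[j]$ for the set of its entries at positions in $I_j$.
  Let $\mathcal{T}$ be the nonempty $\Pi^0_1(W)$ class of all $\bar{P}$ such that $\bar{P}[j]$ supports $c_j$ for every $j$.
  Every coloring of the $m$ positions is constant on some $I_j$ with value the side of $c_j$.
  Hence every $\bar{P} \in \mathcal{T}$ makes $c_1,\dots,c_r$ into a system.

  Start with $r+1$ copies $\mathcal{T}_0,\dots,\mathcal{T}_r$ of $\mathcal{T}$.
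  We consider in turn all triples $(j,n_0,n_1)$ with $1 \leq j \leq r$ and $0 \leq n_0 < n_1 \leq r$.
  For each we define a child of $c_j$, and we may shrink $\mathcal{T}_{n_0}$ and $\mathcal{T}_{n_1}$ to nonempty $\Pi^0_1(W)$ subclasses.
  We ensure that the child has a support contained in $\bar{P}[j] \cup \bar{Q}[j]$ for all $\bar{P} \in \mathcal{T}_{n_0}$ and $\bar{Q} \in \mathcal{T}_{n_1}$.
  Later shrinking preserves this.

  If $c_j$ is not active, the child is $c_j$ itself.
  Otherwise, consider the uniformly $\Pi^0_1(W)$ classes
  \[\mathcal{B}_{k,b} = \set{\bar{P} \in \mathcal{T}_{n_b} : \bar{P}[j] \text{ blocks } D_{k,b} \text{ at } p_j}.\]
  Suppose first that $\mathcal{B}_{k,0}$ and $\mathcal{B}_{k,1}$ are both nonempty for some $k \in E_j$.
  Replace $\mathcal{T}_{n_0}$ and $\mathcal{T}_{n_1}$ by these two classes.
  The child is $(p_j,\Gamma_j\cup\set{D_{k,0},D_{k,1}})$, which is supported by $\bar{P}[j] \cup \bar{Q}[j]$.

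  If there is no such $k$, let $\beta(k)$ be the first $b$ for which $W$ discovers that $\mathcal{B}_{k,b}$ is empty.
  This partial $W$-computable function is defined on $E_j$.
  Since $E_j$ is large, there are $k \in E_j$ and $b = \beta(k)$ with $k \in S_b$.
  Pick any $\bar{P} \in \mathcal{T}_{n_b}$.
  As $\bar{P} \notin \mathcal{B}_{k,b}$, there is a $q \leq p_j$ in $D_{k,b}$ with $\bar{P}[j] \subseteq \Omega_q$.
  Shrink $\mathcal{T}_{n_b}$ to the tuples satisfying this inclusion.
  The child is $(q,\Gamma_j)$, which is supported by $\bar{P}[j]$ for every remaining $\bar{P} \in \mathcal{T}_{n_b}$.

  At the end, pick $\bar{P}_n \in \mathcal{T}_n$ for each $n \leq r$, and use these tuples to assign supports to the children.
  Let $\chi$ be a coloring of $\Omega$.
  For each $n$ there is a $j$ such that $\chi$ is constant on $\bar{P}_n[j]$ with value the side of $c_j$.
  Two numbers $n_0 < n_1$ share the same $j$, and $\chi$ has the required constant value on the support of the child defined for $(j,n_0,n_1)$.
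  So the children form a system.
\end{proof}

In each application we will call certain conditions \emph{alive}, so that every system contains an alive condition and every condition with an alive extension is alive.
Given an infinite sequence of successive refinements, K\"onig's Lemma then yields a \emph{branch}: a sequence of alive conditions $(p_s,\Gamma_s)$, one from each system, each the parent of the next.
The branch \emph{enters} an event $D$ if $p_s \in D$ for some $s$.
Since its conditions have supports, a branch never enters an event that it forbids.

\section{The Stable Ramsey Theorem}\label{S:SRT}

Our model of $\WKL + \SRT$ will consist of sets with the following property.

\begin{definition}
  A set $Z$ is \emph{fair} if $J_f$ is $Z'$-large for every $Z$-computable function $f$.
\end{definition}

\noindent
Any set computable from a fair set is fair.
The empty set is fair: if $f = \Phi_e$ and $\beta = \Phi_d^{\jump}$ are total, with $\beta$ taking values in $\set{0,1}$, then $k = \seq{e,d}$ belongs to $J_f$ by~\eqref{Eq:Blocks} and to $S_{\beta(k)}$ by definition.

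Let $\Psi_e$ be the functional $\Phi_e$ modified so that it converges on $n$ only after converging on all smaller inputs.
A computable function $u$ \emph{describes} $\beta:\N\to\set{0,1}$ over $X$ if, for all $k$ and $b$,
\[\beta(k) = b \quad\text{if and only if}\quad \Psi^X_{u(k,b)} \text{ is not total}.\]
Nontotality is $\Sigma^0_2(X)$-complete, so every $X'$-computable $\beta$ has such a description.

\begin{lemma}\label{L:FairWKL}
  If $Z$ is fair, then every nonempty $\Pi^0_1(Z)$ subclass of $2^\N$ has a member $P$ such that $Z \oplus P$ is fair.
\end{lemma}

\begin{proof}
  We build a decreasing sequence of nonempty $\Pi^0_1(Z)$ classes, treating each pair $(e,u)$ in turn, and take $P$ in the intersection.
  Let $\mathcal{C}$ be the current class.
  If $\Psi_e^{Z \oplus Q}(n)$ diverges for some $n$ and some $Q \in \mathcal{C}$, pass to the subclass on which it diverges.
  Otherwise, compactness gives a $Z$-computable $g$ which bounds $\Psi_e^{Z \oplus Q}$ for all $Q \in \mathcal{C}$.

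  Using $Z'$, given $k$, search for $b$ and $n$ such that $\Psi^{Z \oplus Q}_{u(k,b)}(n)$ diverges for some $Q \in \mathcal{C}$.
  If the search fails for some $k$, then $u$ describes no function over $Z \oplus P$ and there is nothing to do.
  Otherwise, since $J_g$ is $Z'$-large, there is a $k \in J_g$ for which the search returns $b$ and $n$ with $k \in S_b$.
  Pass to the subclass on which that computation diverges.
  If $f = \Psi_e^{Z \oplus P}$ and $u$ describes $\beta$ over $Z \oplus P$, we now have $k \in J_f \cap S_{\beta(k)}$.
\end{proof}

\begin{proposition}\label{P:FairSRT}
  If $Z$ is fair and $A:\N\to\set{0,1}$ is $Z'$-computable, then $A$ is constant on an infinite set $G$ such that $Z \oplus G$ is fair.
\end{proposition}

\begin{proof}
  There is a nonempty $\Pi^0_1(Z)$ class such that the columns of any member form an $\omega$-model of \WKL\ containing $Z$ \cite[Section~VIII.2]{Simpson}.
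  By Lemma~\ref{L:FairWKL}, we may fix a fair set $M$ whose columns form such a model $\mathcal{N}$.
  Let $W = M'$.

  Let $\Omega$ be the class of nonprincipal ultrafilters on the Boolean algebra $\mathcal{N}$, each identified with the set of column indices of its members.
  Boolean relations between columns, and the inclusion of a column in $[0,n]$, are decidable in $W$.
  So $\Omega$ is a nonempty $\Pi^0_1(W)$ class.

  The elements of $\PP$ are the triples $p = (i,\sigma,X)$, where $i < 2$ is the side, $\sigma \subseteq A^{-1}(i)$ is finite, and $X \in \mathcal{N}$ is given by an index and lies entirely above $\sigma$.
  Put $(i,\tau,Y) \leq (i,\sigma,X)$ if $\sigma \subseteq \tau \subseteq \sigma \cup X$ and $Y \subseteq X$.
  With $\Omega_p = \set{U \in \Omega : X \in U}$, this is a $W$-frame.

  For each $e$, let $D_e$ be the event consisting of all $(i,\sigma,X)$ for which there is an $n$ such that $\Psi_e^{Z \oplus (\sigma\cup\rho)}(n)$ diverges for every finite $\rho \subseteq X$.
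  For $p = (i,\sigma,X)$, let $E(p,e)$ be the set of all $k$ such that
  \[\Psi_e^{Z \oplus (\sigma\cup\rho)}(a_k)\halts < a_{k+1} \quad\text{for some finite } \rho \subseteq X \cap A^{-1}(i).\]
  This set is $W$-c.e., and $E(q,e) \subseteq E(p,e)$ when $q \leq p$.
  Call $(p,\Gamma)$ \emph{alive} if $E(p,e)$ is $W$-large whenever $D_e \in \Gamma$.
  A condition with an alive extension is alive.

  \begin{claim}
    Every system contains an alive condition.
  \end{claim}

  \begin{proof}
    Suppose that the conditions $(p_j,\Gamma_j)$, with $p_j = (i_j,\sigma_j,X_j)$ and supports $T_j$, form a counterexample.
    Choose $e_j$ such that $D_{e_j} \in \Gamma_j$ and $E(p_j,e_j)$ is small.
    Let $\mathcal{C}_n$ be the class of all $B \in 2^\N$ such that $\Psi_{e_j}^{Z \oplus (\sigma_j\cup\rho)}(n)$ diverges for every $j$ and every finite $\rho \subseteq X_j \cap B^{-1}(i_j)$.
    These classes are uniformly $\Pi^0_1$ in a member of $\mathcal{N}$.

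    Suppose that $\mathcal{C}_n$ is nonempty.
    Then it has a member $B \in \mathcal{N}$.
    Color each $U \in \Omega$ by the $i$ for which $B^{-1}(i) \in U$.
    Some $T_j$ has constant color $i_j$.
    But then $q = (i_j,\sigma_j,X_j \cap B^{-1}(i_j))$ extends $p_j$, belongs to $D_{e_j}$, and has $T_j \subseteq \Omega_q$.
    This is impossible, since $T_j$ blocks $D_{e_j}$ at $p_j$.

    So every $\mathcal{C}_n$ is empty.
    By compactness, there is an $M$-computable $g$ such that, for all $n$ and $B$, one of the computations mentioned in the definition of $\mathcal{C}_n$ converges with value at most $g(n)$.
    Taking $B = A$ gives $J_g \subseteq \bigcup_j E(p_j,e_j)$.
    Hence $J_g$ is $W$-small, contrary to the fairness of $M$.
  \end{proof}

  Start with the system formed by the two conditions $((i,\varnothing,\N),\varnothing)$ and a common singleton support.
  List the pairs $(e,u)$ so that each occurs infinitely often.
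  At stage $s$, treat the $s$-th pair by three refinements.
  \begin{enumerate}[(1)]
  \item Apply Lemma~\ref{L:Decide} to $D_e$.
  \item Apply Lemma~\ref{L:Split}, where the active conditions are the alive conditions that forbid $D_e$.
    Use the large sets $E_j = E(p_j,e) \setminus [0,s)$ and the events
    \[D_{k,b} = \set{(i,\tau,Y) \in D_{u(k,b)} : \Psi_e^{Z\oplus\tau}(a_k)\halts < a_{k+1}}.\]
  \item For each child $((i,\sigma,X),\Gamma)$ of type~(ii), with associated number $k \in E_j$, choose $\rho$ as in the definition of $E(p_j,e)$.
    Add $\rho$ to $\sigma$ and remove a finite initial segment from $X$ to obtain an element of $\PP$.
    This leaves $\Omega_p$ unchanged, so we can keep the support.
  \end{enumerate}
  Take a branch of alive conditions and let $G$ be the union of its finite sets $\sigma$.
  Then $A$ is constant on $G$, and $\sigma \subseteq G \subseteq \sigma \cup X$ for each $(i,\sigma,X)$ on the branch.

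  Suppose the branch never enters $D_e$.
  At each stage $s$ for a pair $(e,u)$, its condition is then active in step~(2).
  After step~(3), its finite set therefore makes $\Psi_e$ converge on $a_k$ for some $k \geq s$.
  It follows that $\Psi_e^{Z \oplus G}$ is total.
  This applies to the functional that lists the elements of its second oracle in increasing order, because every $X$ on the branch belongs to a nonprincipal ultrafilter and is infinite.
  So $G$ is infinite, and for every $e$,
  \begin{equation}\label{Eq:Total}
    \Psi_e^{Z \oplus G} \text{ is total if and only if the branch never enters } D_e.
  \end{equation}

  Finally, suppose that $f = \Psi_e^{Z \oplus G}$ is total and that $u$ describes $\beta$ over $Z \oplus G$.
  At a stage for $(e,u)$, the branch passes through a child of an active condition, with associated number $k$.
  If this child has type~(ii), then from step~(3) on, entering $D_{u(k,b)}$ would mean entering the forbidden event $D_{k,b}$.
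  By~\eqref{Eq:Total}, both $\Psi^{Z \oplus G}_{u(k,0)}$ and $\Psi^{Z \oplus G}_{u(k,1)}$ would be total, which is impossible.
  So the child has type~(i), and $k \in J_f \cap S_{\beta(k)}$.
  Thus $Z \oplus G$ is fair.
\end{proof}

We can now answer Dorais's question.

\begin{example}\label{E:SRT}
  \emph{An $\omega$-model of $\WKL + \SRT$ in which two computable discrete subspaces of Cantor space are compact but their product is not.}

  The limit of a $Z$-computable stable coloring of pairs is $Z'$-computable, and an infinite set $G$ on which the limit is constant has an infinite $(Z \oplus G)$-computable homogeneous subset.
  So Lemma~\ref{L:FairWKL} and Proposition~\ref{P:FairSRT} give fair sets $\varnothing = Z_0 \leq_T Z_1 \leq_T \cdots$ such that every infinite binary tree and every stable coloring computable from some $Z_n$ has a solution computable from a later one.
  The ideal $\mathcal{M}$ that they generate satisfies $\WKL + \SRT$.

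  Let $\mathcal{R}$ be the class of all $R \in 2^\N$ with value $0$ on $S_0$ and value $1$ on $S_1$.
  It is a nonempty $\Pi^0_1(\jump)$ class with no eventually constant member.
  For $f \in \mathcal{M}$, the set $J_f$ meets both $S_0$ and $S_1$, since otherwise a constant function would show that it is small.
  Hence Proposition~\ref{P:Instance} applies.
\end{example}

\section{Chains and Antichains}\label{S:CAC}

A fair set does not have a jump that is PA over $\jump$.
On the other hand, Jockusch and Stephan~\cite{JSt} showed that every set cohesive for the primitive recursive sets has such a jump.
A model of \CAC\ therefore calls for a different property.

\begin{definition}
  A set $Z$ is \emph{tame} if $Z$ does not compute $\jump$ and $Z \oplus \jump$ computes no function that is DNR over $\jump$.
\end{definition}

\begin{proposition}\label{P:Tame}
  \Tych\ fails in every $\omega$-model consisting of tame sets, in particular in every $\omega$-model consisting of low sets.
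\end{proposition}

\begin{proof}
  Let $\mathcal{R}$ be the class of all $R \in 2^\N$ such that, whenever $\Phi_e^{\jump}(e)$ converges and codes a set of size $e+3$, $R$ is not constant on that set.
  This $\Pi^0_1(\jump)$ class has measure at least $1 - \sum_e 2^{-e-2} = 1/2$.
  If some $R \in \mathcal{R}$ is constant on an infinite set $J$, then the function taking $e$ to the code of the first $e+3$ elements of $J$ is DNR over $\jump$.
  In particular, no member of $\mathcal{R}$ is eventually constant.

  If $f$ is computable from a tame set, then $J_f$ is infinite by Lemma~\ref{L:Finite} and computes no function that is DNR over $\jump$.
  So every $R \in \mathcal{R}$ takes both values on $J_f$, and Proposition~\ref{P:Instance} applies.
\end{proof}

\begin{proposition}\label{P:TameCAC}
  Let $Z$ be tame, and let $\prec$ be a $Z$-computable transitive relation on an infinite $Z$-computable set $N$ such that $x \prec y$ implies $x < y$.
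  There is an infinite chain or antichain $G \subseteq N$ such that $Z \oplus G$ is tame.
\end{proposition}

\begin{proof}
  We may assume that there is no infinite $Z$-computable chain or antichain.

  A \emph{test} is a functional $\Theta^G = \Phi_e^{Z \oplus G}$ (of \emph{type K}) or $\Theta^G = \Phi_e^{Z \oplus \jump \oplus G}$ (of \emph{type D}).
  A value $\Theta^G(n)$ is \emph{wrong} if $\Theta$ has type K and the value does not code $\jump\res n$, or if $\Theta$ has type D and the value equals $\Phi_n^{\jump}(n)$.
  The test \emph{errs} on $G$ if it gives a wrong value.
  Erring on a finite set is a $(Z\oplus\jump)$-c.e.\ property.
  We must arrange that every test errs on $G$ or is not total on $G$.
  Tameness of $Z$ gives the following fact, by searching for convergent computations.
  \begin{itemize}
  \item[$(\dagger)$] Let $\mathcal{F}$ be a family of finite sets which is $Z$-c.e., or just $(Z\oplus\jump)$-c.e.\ if $\Theta$ has type D.
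    Either $\Theta$ errs on a member of $\mathcal{F}$, or there is an $n$ such that $\Theta^\sigma(n)$ diverges for all $\sigma \in \mathcal{F}$.
  \end{itemize}

  We work with triples $d = (\sigma_0,\sigma_1,X)$, where $\sigma_0$ is a finite chain, $\sigma_1$ is a finite antichain, and $X \subseteq N$ is an infinite $Z$-computable set lying above both.
  For all $y \in X$, we require $x \prec y$ when $x \in \sigma_0$, and $x \nprec y$ when $x \in \sigma_1$.
  An extension adds elements of $X$ to the finite sets and shrinks $X$.
  Either finite set can always be enlarged.
  Indeed, if every $x \in X$ had finitely many $\prec$-successors in $X$, a greedy search would give an infinite $Z$-computable antichain.
  If every $x \in X$ had cofinitely many, it would give such a chain.

  A finite chain $\rho_0 \subseteq X$ is \emph{viable} if the set $X[\rho_0]$ of all $y \in X$ that are $\prec$-above every element of $\rho_0$ is infinite.
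  A \emph{split pair} over $d$ consists of a finite chain $\rho_0 \subseteq X$ and a finite antichain $\rho_1 \subseteq X[\rho_0]$.
  If $\rho_0$ is not viable then, by transitivity, each element of $\rho_1$ has finitely many $\prec$-successors in $X$.
  In that case $d$ has the extension
  \[d\seq{\rho_1} = (\sigma_0,\ \sigma_1\cup\rho_1,\ \set{y \in X : (\forall x \in \rho_1)(x < y \land x \nprec y)}).\]

  Say that $d$ \emph{settles} $\Theta$ on side $i$ if $\Theta$ errs on $\sigma_i$, or if there is an $n$ such that $\Theta^{\sigma'_i}(n)$ diverges for every extension $(\sigma'_0,\sigma'_1,X')$ of $d$.
  If every test can be settled on side $0$ below every triple, a decreasing sequence of triples yields the required chain.
  Otherwise, fix a test $\Theta$ and a triple $d_0$ with no extension that settles $\Theta$ on side $0$.
  Each extension $d = (\sigma_0,\sigma_1,X)$ of $d_0$ then has two properties.
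  \begin{enumerate}[(a)]
  \item If $\rho_0 \subseteq X$ is viable, then $\Theta$ does not err on $\sigma_0\cup\rho_0$.
  \item For each $n$, there is a viable $\rho_0 \subseteq X$ such that $\Theta^{\sigma_0\cup\rho_0}(n)\halts$.
  \end{enumerate}
  We build an antichain below $d_0$, in a way that depends on the type of $\Theta$.

  \emph{Suppose that $\Theta$ has type D.}
  It suffices to settle any given test $\Xi$ on side $1$ below any given extension $d$ of $d_0$.
  Consider the split pairs $(\rho_0,\rho_1)$ over $d$ such that $\Xi$ errs on $\sigma_1\cup\rho_1$.
  If $\rho_0$ is not viable for one of them, then $d\seq{\rho_1}$ settles $\Xi$.
  Otherwise, by~(a) and~$(\dagger)$, there is an $n$ such that $\Theta^{\sigma_0\cup\rho_0}(n)$ diverges for all of these pairs.
  Take $\rho_0$ as in~(b) for this $n$.
  Then $\Xi$ does not err on $\sigma_1\cup\rho_1$ for any finite antichain $\rho_1 \subseteq X[\rho_0]$.
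  By~$(\dagger)$, the triple $(\sigma_0,\sigma_1,X[\rho_0])$ settles $\Xi$ on side $1$.

  \emph{Suppose that $\Theta$ has type K.}
  We allow only two kinds of steps from a triple $d$.
  We may shrink $X$, or we may pass to $d\seq{\rho_1}$ for a split pair $(\rho_0,\rho_1)$ such that $\Theta$ errs on $\sigma_0\cup\rho_0$.
  The latter is a triple because $\rho_0$ is not viable, by~(a).
  Write $d' \leq^* d$ if $d'$ is reached from $d$ in finitely many steps, and let $\mathcal{F}_d$ be the family of second coordinates of all $d' \leq^* d$.
  Deleting the shrinking steps from a sequence of steps leaves an allowed sequence with the same finite sets.
  Hence $\mathcal{F}_d$ is $(Z\oplus\jump)$-c.e.

  There is always a step that enlarges $\sigma_1$.
  To see this, apply~$(\dagger)$ to $\Theta$ and the sets $\sigma_0\cup\rho_0$ coming from split pairs with $\rho_1 \neq \varnothing$.
  Its second alternative is excluded by~(b).

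  It remains to find, for each $d \leq^* d_0$ and each test $\Xi$, a triple $d' \leq^* d$ such that either $\Xi$ errs on its second coordinate, or there is an $n$ with $\Xi^\sigma(n)$ divergent for all $\sigma \in \mathcal{F}_{d'}$.
  If $\Xi$ has type D, apply~$(\dagger)$ to $\mathcal{F}_d$.
  Suppose that $\Xi$ has type K and that there is no such $d'$.
  Given $n$, take $\rho_0$ as in~(b).
  Since $(\sigma_0,\sigma_1,X[\rho_0]) \leq^* d$, some finite antichain $\rho_1 \subseteq X[\rho_0]$ makes $\Xi^{\sigma_1\cup\rho_1}(n)$ converge.

  So $Z$ can find, for each $n$, a split pair over $d$ for which both $\Theta^{\sigma_0\cup\rho_0}(n)$ and $\Xi^{\sigma_1\cup\rho_1}(n)$ converge.
  These values are not both wrong, or else $d' = d\seq{\rho_1}$ would work.
  Thus $Z$ computes two candidates for each $\jump\res n$, one of which is correct.
  The strings all of whose prefixes are candidates for their lengths form a $Z$-computable tree with at most two paths, and $\jump$ is one of them.
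  An isolated path is computable from the tree, so $\jump \leq_T Z$, contrary to tameness.
\end{proof}

\begin{example}\label{E:CAC}
  \emph{An $\omega$-model of \CAC\ in which two computable discrete subspaces of Cantor space are compact but their product is not.}

  Let $<_P$ be an infinite partial order computable from a tame set $Z$.
  Apply Proposition~\ref{P:TameCAC} to the relation $x < y \land x <_P y$.
  If the result $G$ is an antichain for this relation, apply the proposition again, over $Z \oplus G$, to the relation $x < y \land y <_P x$ on $G$.
  This gives an infinite chain or antichain for $<_P$ whose join with $Z$ is tame.
  Iterating from the empty set, we obtain an $\omega$-model of \CAC\ consisting of tame sets.
  The required spaces are those from the proof of Proposition~\ref{P:Tame}.
\end{example}

\section{Cohesiveness}\label{S:COH}

We turn to models in which \Tych\ holds.
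By Proposition~\ref{P:NormalForm}, it is enough to add a witness against $L_0$ or $L_1$ for each $L$.

\begin{proposition}\label{P:Solve}
  Suppose that $Z'$ is not PA over $\jump$, and let $L$ be an infinite $Z$-computable set of strings.
  There is a set $G$, either empty or $1$-generic relative to $Z$, such that $Z \oplus G$ computes a witness against $L_0$ or $L_1$, and $(Z \oplus G)'$ is not PA over $\jump$.
\end{proposition}

\begin{proof}
  We may assume that $Z$ computes no witness against either space.
  Let $W = Z'$, and let $\Omega$ be the class of all $P \in 2^\N$ each of whose prefixes has an extension in $L$.
  This is a nonempty $\Pi^0_1(W)$ class.

  \begin{claim}\label{C:Witness}
    Suppose that $P \in \Omega$ takes the value $j$ somewhere in $[s,s+g(s))$ whenever $P\res s \in L$.
    Then $g$ is a witness against $L_{1-j}$.
  \end{claim}

  \begin{proof}
    The sequence $P$ lies in none of the sets $[\nu(1-j)^{g(|\nu|)}]$ with $\nu \in L$.
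    So finitely many of these sets omit $\mu(1-j)^\infty$ when $\mu \in L$ extends a long enough prefix of $P$.
  \end{proof}

  Define $c_P(x) = P(s)$, where $s \leq x$ is greatest such that $P\res s \in L$, or $s = 0$ if there is none.
  This value depends only on $P\res(x+1)$.
  If $P \in \Omega$ and $c_P$ has constant value $j$ on an infinite set $G$, then Claim~\ref{C:Witness} applies to $g(s) = 1 + \min(G \setminus [0,s))$.
  We will construct such a pair $P$, $G$.

  \begin{claim}\label{C:Intervals}
    Let $T \subseteq \Omega$ be finite and let $h$ be a $Z$-computable function.
    There are infinitely many $y$ such that each $c_P$, for $P \in T$, is constant on $[y,h(y)]$.
  \end{claim}

  \begin{proof}
    Otherwise there is a $y_0$ such that, for every $y \geq y_0$, some member of $T$ has a prefix in $L$ with length in $(y,h(y)]$.
    The $|T|$-tuples of elements of $2^\N$ with this property form a nonempty $\Pi^0_1(Z)$ class.
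    By the relativized Hyperimmune-Free Basis Theorem~\cite{JSo}, this class has a member $\bar{Q}$ such that every $(Z\oplus\bar{Q})$-computable function has a $Z$-computable bound.

    Some entry $Q$ of $\bar{Q}$ has infinitely many prefixes in $L$, so $Q \in \Omega$.
    Let $j$ be a value that $Q$ takes infinitely often.
    There is a $Z$-computable $g$ such that $Q$ takes the value $j$ in every interval $[s,s+g(s))$.
    By Claim~\ref{C:Witness}, this contradicts our assumption on $Z$.
  \end{proof}

  Let $\PP$ consist of the pairs $p = (j,\sigma)$, where $j < 2$ is the side and $\sigma$ is a string.
  Put $(j,\tau) \leq (j,\sigma)$ if $\tau$ extends $\sigma$, and let
  \[\Omega_p = \set{P \in \Omega : c_P(x) = j \text{ whenever } \sigma(x) = 1}.\]
  This is a $W$-frame.
  For each $Z$-c.e.\ set $V$ of strings that is closed under extension, let $D_V$ be the event consisting of all $(j,\sigma)$ such that either $\sigma \in V$ or $\sigma$ has no extension in $V$.
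  Call a condition \emph{alive} if it forbids no $D_V$.
  A condition with an alive extension is alive.

  \begin{claim}
    Every system contains an alive condition.
  \end{claim}

  \begin{proof}
    Suppose that the conditions $((j_l,\sigma_l),\Gamma_l)$, with supports $T_l$, form a system with $D_{V_l} \in \Gamma_l$ for each $l$.
    Let $y \geq \max_l |\sigma_l|$, and pad $\sigma_l$ with zeros to length $y$.
    Padding leaves $\Omega_p$ unchanged, so the result is not in the blocked event $D_{V_l}$.
    Hence the padded string has an extension $\tau_{l,y} \in V_l$, which $Z$ can find.
    Let $h(y) = \max_l |\tau_{l,y}|$.

    By Claim~\ref{C:Intervals}, we can choose $y$ such that $c_P$ is constant on $[y,h(y)]$ for each $P \in \bigcup_l T_l$.
    Color each $P \in \Omega$ by $c_P(y)$.
    Some $T_l$ has constant color $j_l$.
    Then $q = (j_l,\tau_{l,y})$ belongs to $D_{V_l}$ and $T_l \subseteq \Omega_q$, although $T_l$ blocks $D_{V_l}$.
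  \end{proof}

  Start with the empty string on both sides, no forbidden events, and a common singleton support.
  Apply Lemma~\ref{L:Decide} to each $D_V$ in turn.
  In between, for each $e$, apply Lemma~\ref{L:Split} with all conditions active, $E_j = \N$, and
  \[D_{k,b} = \set{(j,\sigma) : \Phi_e^{W\oplus\sigma}(k)\halts = b}.\]
  Here $\N$ is $W$-large because $W$ is not PA over $\jump$.

  Take a branch of alive conditions, and let $G$ be the set whose characteristic function is the union of its strings.
  The branch enters every $D_V$, so $G$ is $1$-generic relative to $Z$.
  In particular, $G$ is infinite and $(Z \oplus G)' \equiv_T W \oplus G$.
  The sets $\Omega_p$ along the branch are nonempty, compact, and decreasing.
  For $P$ in their intersection, $c_P$ is constant on $G$, so $G$ computes a witness against $L_0$ or $L_1$.

  For each $e$, Lemma~\ref{L:Split} provides a $k$ such that either $\Phi_e^{W \oplus G}(k) = b$ with $k \in S_b$, or $\Phi_e^{W \oplus G}(k)$ does not converge to $0$ or $1$.
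  Hence $\N$ is $(W \oplus G)$-large, and $(Z \oplus G)'$ is not PA over $\jump$.
\end{proof}

\begin{example}\label{E:COH}
  \emph{An $\omega$-model of $\WKL + \SRT + \Tych$ in which \COH\ fails.}

  Monin and Patey~\cite{MP} proved that if $Z'$ is not PA over $\jump$, then every $Z'$-computable set or its complement has an infinite subset $G$ such that $(Z \oplus G)'$ is not PA over $\jump$.
  The Low Basis Theorem~\cite{JSo} provides paths through infinite binary trees with the same property.
  Iterate these two results and Proposition~\ref{P:Solve}, starting from the empty set.
  By Proposition~\ref{P:NormalForm}, we obtain an $\omega$-model of $\WKL + \SRT + \Tych$ in which no set has a jump that is PA over $\jump$.
  By the theorem of Jockusch and Stephan quoted in Section~\ref{S:CAC}, \COH\ fails in this model.
\end{example}

\begin{example}\label{E:DNR}
  \emph{An $\omega$-model of \Tych\ in which \WKL, \SRT, and \COH\ all fail.}

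  Iterate Proposition~\ref{P:Solve} alone.
  As above, \Tych\ holds and \COH\ fails.
  Suppose that $G$ is $1$-generic relative to $Z$ and that $\Phi_e^{Z \oplus G}$ is DNR over $\varnothing$.
  Then some prefix of $G$ has no extension $\tau$ with $\Phi_e^{Z\oplus\tau}(n)\halts = \Phi_n(n)\halts$ for any $n$.
  Searching through the extensions of this prefix, $Z$ itself computes a DNR function.
  By induction, the model contains no DNR function.
  But \WKL\ proves that such a function exists, and so does \SRT~\cite{HJKLS}.
\end{example}

\section{Conclusion}

The table records which principles hold in the four $\omega$-models constructed above.
\begin{center}
  \begin{tabular}{|l|c|c|c|c|}
    \hline
    & \ref{E:SRT} & \ref{E:CAC} & \ref{E:COH} & \ref{E:DNR} \\\hline
    \Tych & No & No & Yes & Yes \\
    Each of \WKL, \SRT & Yes & -- & Yes & No \\
    Each of \CAC, \ADS, \COH & No & Yes & No & No \\\hline
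  \end{tabular}
\end{center}
Thus \Tych\ neither implies nor follows from any one of \WKL, \SRT, \CAC, \ADS, and \COH, even over $\omega$-models.
Adding \Tych\ to $\WKL + \SRT$ gives a strictly stronger theory which still does not prove Ramsey's Theorem for pairs.

Proposition~\ref{P:NormalForm} and Lemma~\ref{L:Basic} give an exact combinatorial equivalent of \Tych, but we have not identified it with any previously studied principle.
Two comparisons are left open by our arguments.

\begin{question}
  Does $\WKL + \CAC$ prove \Tych?
\end{question}

\begin{question}
  Does \Tych\ imply the stable chain-antichain principle of Hirschfeldt and Shore~\cite{HS}?
\end{question}

\end{document}
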